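\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Ghat}{\hat{\mathbb{G}}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{A Parity Argument for Coset Acyclicity\\
in Finite Groups and Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

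\begin{abstract}
\noindent
We give a short, self-contained proof of Otto's theorem that finite groups
and groupoids have finite unfoldings which avoid short coset cycles and keep
all symmetries of the given data. The proof uses one auxiliary finite group,
which acts on chains of cosets and on certain two-sheeted sets. The chains
exclude coset cycles, as in Otto's earlier work. The two-sheeted sets record
parities, and a count across a cut shows that the group respects walks in
every graph whose edges are its generators. This count replaces the inductive
theory of coset amalgams on which the previous proofs rest.
\end{abstract}

\tableofcontents

\section{Introduction}

Large girth is the most familiar way in which a finite group can resemble a
free one, and Biggs~\cite{Biggs} obtained it by letting the generators permute
the vertices of a finite tree. Coset acyclicity asks for more. A whole coset
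of a subgroup generated by some of the generators now counts as a single step,
and there are to be no non-degenerate cycles of at most $N$ such steps. Finite
groups with this property, called $N$-acyclic, were constructed by
Otto~\cite{OttoJACM} for use in hypergraph coverings.

In~\cite{Otto} he proves the same for groupoids, and for groups in which only
words that label walks in a given constraint graph are admitted. The resulting
structures are compatible with prescribed finite data and inherit all
symmetries of those data. We reprove these results in full.
Theorem~\ref{groupoidthm} below is the groupoid theorem
\cite[Theorem~10.4]{Otto}, and Theorem~\ref{groupthm} contains both group
theorems \cite[Theorems~5.3 and~8.3]{Otto}.

The difficulty lies in the restriction to walks. The value of a walk may have
a representation over a small set of generators, and nothing obvious forces
that representation to be a walk again. Otto overcomes this by an induction
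that maintains three properties of amalgams of cosets: freeness,
bridge-freeness and the cluster property \cite[Sections~6--8]{Otto}. Auinger,
Bitterlich and Otto~\cite{ABO1} rework this method to solve the $F$-inverse
cover problem, and combine it with $N$-acyclicity in~\cite{ABO2}. To our
knowledge these are the only existing proofs.

Here that induction is replaced by a parity count. Fix a set $\alpha$ of
generators and a generator $f\notin\alpha$. Give each occurrence of $f$ in a
word a \emph{level}, namely the value of the $\alpha$-letters that precede it.
It is easy to arrange that the value of the word determines, modulo~$2$, how
often $f$ occurs at each level (Lemma~\ref{paritylem}). Now a walk that ends
outside the region accessible to $\alpha$-walks crosses the boundary of that
region an odd number of times, and so its value betrays it
(Lemma~\ref{cutlem}). The group needs no adaptation to the graph. It is
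defined in a few lines, from all sufficiently small permutation actions.

Several ingredients are borrowed. The recursion over sets of generators and
the chain argument of Section~\ref{cyclesec} are Otto's
\cite{OttoJACM,Otto}; we only replace the structural analysis of chains by a
bound on the size of their orbits. Retractions onto generated subgroups are
central to~\cite{ABO1}, and earlier to the simplices of finite groups of
Januszkiewicz and \'Swi\k{a}tkowski~\cite{JS}. Unfolding a group by means of a
second group, generated by the edges of its Cayley graph, is a known device;
see \cite[Section~2]{ABO1}. Our parities are coefficients of Fox
derivatives~\cite{Fox} modulo~$2$, and counting boundary crossings modulo a
prime is familiar from the work of Auinger and Steinberg~\cite{AS} on the
Ribes--Zalesski\u{\i} theorem. The new point is to count \emph{after}
retracting to $\alpha$. Such counts can be built into the group without
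enlarging the subgroups already constructed, and they suffice to settle the
question about walks. No result from the literature is used in the proofs.

\subsection*{Terminology and notation}

\paragraph*{Words and walks.}
We write $\alpha^*$ for the set of words over $\alpha$. An
\emph{$\alpha$-walk} is a walk, possibly empty, whose edge labels belong to
$\alpha$. The reverse of a walk $w$ is $w^{-1}$. Indices in $\Z_n$ are written
$1,\ldots,n$.

\paragraph*{Groups.}
Groups act on the right. For a finite set $E$, an \emph{$E$-group} is a group
$\G$ generated by $E$, where the elements of $E$ are distinct non-trivial
involutions. The value of a word $w$ is $[w]_\G$, or just $[w]$, and
$\G[\alpha]$ is the subgroup generated by $\alpha\subseteq E$.

\section{General patterns}
\label{groupsec}

In Sections~\ref{groupsec}--\ref{walksec} we fix a finite set $D$ of letters
and an integer $N\geq 2$, and study a group $\K$ that depends on nothing else.

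\subsection{Groups from small actions}

For $\gamma\subseteq D$ let $\F_\gamma$ be the group generated by $\gamma$
subject only to the relations $e^2=1$. A \emph{$\gamma$-set} is a finite set
with an action of $\F_\gamma$, that is, with one permutation of order at
most~$2$ for each letter. For $\delta\subseteq\gamma$ it is also a
$\delta$-set, and we speak of its \emph{$\delta$-orbits}. A quotient of
$\F_\delta$ is said to \emph{act on} the set if the action of $\F_\delta$
factors through it.

\begin{defn}[the group $\K$]
\label{Kdef}
\mbox{}\\
Define a quotient $\K_\gamma$ of $\F_\gamma$ by recursion on $|\gamma|$. The
group $\K_\emptyset$ is trivial. For $\gamma\neq\emptyset$ put
\[
m_\gamma := N\cdot\max_{\delta\subsetneq\gamma}|\K_\delta|,
\]
and call a $\gamma$-set \emph{small} if it has at most $m_\gamma$ elements and
$\K_\delta$ acts on it for every $\delta\subsetneq\gamma$. Let $\K_\gamma$ be
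$\F_\gamma$ modulo the elements that act trivially on all small
$\gamma$-sets. Finally, $\K:=\K_D$.
\end{defn}

Up to isomorphism there are only finitely many small $\gamma$-sets, so each
$\K_\gamma$ is finite. Two further facts can be read off the definition, which
treats all letters alike.

\begin{obs}
\label{basicobs}
\mbox{}
\begin{enumerate}
\item For $\delta\subseteq\gamma$, every relation of $\K_\delta$ holds in
$\K_\gamma$.
\item Every permutation of $D$ extends to an automorphism of $\K$.
\end{enumerate}
\end{obs}

All other properties of $\K$ will come from applying the following test to two
kinds of $D$-sets.

\begin{lem}
\label{testlem}
Let $\Omega$ be a $D$-set. Suppose that for every non-empty
$\gamma\subseteq D$ and every $\gamma$-orbit $O\subseteq\Omega$, either
$\K_\gamma$ acts on $O$ or $|O|\leq m_\gamma$. Then $\K$ acts on~$\Omega$.
\end{lem}

\begin{proof}
We show by induction on $|\gamma|$ that $\K_\gamma$ acts on $\Omega$. By the
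induction hypothesis, a $\gamma$-orbit with at most $m_\gamma$ elements is
small, so $\K_\gamma$ acts on it. On the other $\gamma$-orbits it acts by
assumption.
\end{proof}

\subsection{Retractions and parities}

For $\alpha\subseteq D$ and $w\in D^*$ let $r_\alpha(w)\in\K_\alpha$ be the
value of the word that remains when all letters outside $\alpha$ are deleted
from $w$. If $w=w'fw''$ with $f\notin\alpha$, we call $r_\alpha(w')$ the
\emph{$\alpha$-level} of this occurrence of $f$.

\begin{lem}
\label{paritylem}
The value $[w]_\K$ determines $r_\alpha(w)$. For all $f\in D\setminus\alpha$
and $h\in\K_\alpha$, it also determines the parity of the number of
occurrences of $f$ in $w$ at $\alpha$-level~$h$.
\end{lem}

\begin{proof}
For $\alpha=D$ there is nothing to show. Otherwise fix $f$ and $h$, and turn
$\Omega:=\K_\alpha\times\Z/2\Z$ into a $D$-set as follows. A letter
$e\in\alpha$ sends $(g,\varepsilon)$ to $(ge,\varepsilon)$. The letter $f$
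exchanges $(h,0)$ with $(h,1)$ and fixes all other points. The remaining
letters act trivially. Then $w$ sends $(1,0)$ to $(r_\alpha(w),\varepsilon)$,
where $\varepsilon$ is the parity in question. So it suffices to show that
$\K$ acts on $\Omega$.

We apply Lemma~\ref{testlem}, using Observation~\ref{basicobs}(i) in both
cases. If $\gamma\subseteq\alpha$, then $\K_\gamma$ acts on $\Omega$. If not,
then $\delta:=\gamma\cap\alpha$ is a proper subset of $\gamma$. The first
coordinates of the points of a $\gamma$-orbit lie in one coset of the subgroup
of $\K_\alpha$ generated by $\delta$. Hence the orbit has at most
$2|\K_\delta|\leq m_\gamma$ points.
\end{proof}

For $\alpha=\emptyset$ the lemma says that $[w]_\K$ determines the parity of
the number of occurrences of each letter; in particular $\K$ is a $D$-group.
In general $r_\alpha$ is a homomorphism $\K\to\K_\alpha$, and it is left
inverse to the natural surjection $\K_\alpha\to\K[\alpha]$. We therefore
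identify $\K_\alpha$ with $\K[\alpha]$. Since $r_\alpha$ fixes $\K[\alpha]$
pointwise and maps $\K[\beta]$ into $\K[\alpha\cap\beta]$, we have
\begin{equation}
\label{meet}
\K[\alpha]\cap\K[\beta]=\K[\alpha\cap\beta].
\end{equation}
Thus a coset of $\K[\alpha]$ and a coset of $\K[\beta]$ are disjoint or meet
in a coset of $\K[\alpha\cap\beta]$.

\section{Coset cycles and chains}
\label{cyclesec}

\begin{defn}[coset cycles, $N$-acyclicity]
\label{cycledef}
\mbox{}\\
A \emph{coset cycle} of length $n\geq 2$ in an $E$-group $\G$ is a family
$(g_i,\alpha_i)_{i\in\Z_n}$ with $g_i\in\G$ and $\alpha_i\subseteq E$ such
that, for all $i$,
\begin{enumerate}
\item (connectivity) $g_{i+1}\in g_i\G[\alpha_i]$;
\item (separation)
$g_i\G[\alpha_{i-1}\cap\alpha_i]\,\cap\,
g_{i+1}\G[\alpha_i\cap\alpha_{i+1}]=\emptyset$.
\end{enumerate}
We call $\G$ \emph{$N$-acyclic} if it has no coset cycle of length at
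most~$N$.
\end{defn}

Following Otto, we exclude a cycle by cutting it open and letting the group
act on the resulting chain.

\begin{lem}
\label{chainlem}
$\K$ is $N$-acyclic.
\end{lem}

\begin{proof}
Suppose $(g_i,\alpha_i)_{i\in\Z_n}$ is a coset cycle with $n\leq N$. The coset
$A_i:=g_i\K[\alpha_i]$ contains $g_i$ and $g_{i+1}$. By~\eqref{meet},
separation says that
\begin{equation}
\label{triple}
A_{i-1}\cap A_i\cap A_{i+1}=\emptyset .
\end{equation}
This is impossible for $n=2$, so $n\geq 3$.

Form $\Omega$ from the disjoint \emph{links} $A_i\times\{i\}$,
$1\leq i\leq n$, by identifying $(g,i)$ with $(g,i+1)$ whenever $i<n$ and
$g\in A_i\cap A_{i+1}$. By~\eqref{triple}, each point lies in just one link or
in just two consecutive ones. In particular, links $1$ and $n$ are disjoint.
Let a letter $e$ send $(g,i)$ to $(ge,i)$ if $e\in\alpha_i$, and let it fix
all points that lie in no such link. This is well defined, because
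$A_i\cap A_{i+1}$ is closed under right multiplication by
$\alpha_i\cap\alpha_{i+1}$. So $\Omega$ is a $D$-set.

We check the hypothesis of Lemma~\ref{testlem} for a $\gamma$-orbit $O$. If
$O$ meets a link $i$ with $\gamma\subseteq\alpha_i$, then $O$ is a coset of
$\K[\gamma]$ inside that link, and $\K_\gamma$ acts on it. Otherwise
$\gamma\cap\alpha_i\subsetneq\gamma$ for every link $i$ that meets $O$. The
first coordinates of the points of $O$ lie in a single coset $C$ of
$\K[\gamma]$. By~\eqref{meet}, such a link therefore contains at most
$|C\cap A_i|=|\K_{\gamma\cap\alpha_i}|\leq m_\gamma/N$ points of $O$. Hence
$|O|\leq m_\gamma$, and $\K$ acts on~$\Omega$.

The element $g_i^{-1}g_{i+1}\in\K[\alpha_i]$ sends $(g_i,i)$ to $(g_{i+1},i)$,
which for $i<n$ is the point $(g_{i+1},i+1)$. The product of these $n$
elements thus moves a point of link~$1$ into link~$n$. But this product
is~$1$.
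\end{proof}

\section{Walks as constraints on generator sequences}
\label{walksec}

Let $\X$ be any finite undirected graph with edge set $D$; loops and multiple
edges are allowed. Every edge is its own label. A walk $p$ is given by its
start vertex and a word in $D^*$, and so has a value $[p]\in\K$.

\begin{obs}
\label{endobs}
Walks with the same start and the same value have the same end.
\end{obs}

\begin{proof}
The value determines which edges are used an odd number of times. For a walk
from $s$ to $t$, the subgraph formed by these edges has odd degree exactly at
$s$ and $t$ if $s\neq t$, and nowhere if $s=t$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}
\label{cutlem}
Let $p$ be a walk from $s$ with $[p]=ab$, where $a\in\K[\alpha]$ and
$b\in\K[\beta]$. Then there is an $\alpha$-walk $u$ from $s$ with
$[u]\in a\K[\alpha\cap\beta]$.
\end{lem}

\begin{proof}
Put $B:=a\K[\alpha\cap\beta]$. The \emph{state} of a walk $q$ from $s$ is the
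pair consisting of its end vertex and $r_\alpha(q)$. Let $U$ be the set of
states of $\alpha$-walks from $s$. Suppose the lemma fails, so that no state
in $U$ has its second coordinate in $B$.

Follow the states of the prefixes of $p$. The first is $(s,1)\in U$. The last
is not in $U$, since $r_\alpha(p)=a\,r_\alpha(b)\in B$. So an odd number of
steps of $p$ enter or leave~$U$.

A step along an edge in $\alpha$ does neither, because $\alpha$-walks can be
extended along that edge in both directions. A step along an edge
$f\notin\alpha$ with ends $x,y$, taken at $\alpha$-level $h$, passes between
the states $(x,h)$ and $(y,h)$. Call the pair $(f,h)$ \emph{critical} if
exactly one of these two states is in $U$. The steps that enter or leave $U$
are then precisely the occurrences of $f$ at level $h$, for critical pairs
$(f,h)$. Consequently there is a critical pair $(f,h)$ such that $f$ occurs in
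$p$ an odd number of times at level $h$. As $h$ is the second coordinate of a
state in $U$, we have $h\notin B$.

Now take words $w_a\in\alpha^*$ and $w_b\in\beta^*$ with values $a$ and $b$.
In $w_aw_b$ every occurrence of $f$ lies within $w_b$, and so has its level in
$B$. Hence $f$ does not occur at level $h$ in $w_aw_b$. Since
$[w_aw_b]=[p]$, this contradicts Lemma~\ref{paritylem}.
\end{proof}

\begin{cor}
\label{splitcor}
If $p$ is a walk with $[p]\in\K[\alpha]\K[\beta]$, then there is a walk $uv$
with the same start, end and value as $p$, in which $u$ is an $\alpha$-walk
and $v$ a $\beta$-walk.
\end{cor}

\begin{proof}
Write $[p]=ab$ and take $u$ as in Lemma~\ref{cutlem}. The walk $u^{-1}p$ has
its value in $\K[\alpha\cap\beta]\,b\subseteq\K[\beta]$. Apply the lemma to
this walk, with $(\beta,\emptyset)$ in place of $(\alpha,\beta)$. This gives a
$\beta$-walk $v$ from the end of $u$ with $[v]=[u]^{-1}[p]$. So $[uv]=[p]$,
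and the ends agree by Observation~\ref{endobs}.
\end{proof}

\begin{prop}
\label{walkprop}
Let $p_1\cdots p_n$ be a walk of value $1$, where $2\leq n\leq N$. Then for
some $i\in\Z_n$ there is a walk $uv$ with the same start, end and value as
$p_i$, such that every edge of $u$ occurs in both $p_{i-1}$ and $p_i$, and
every edge of $v$ occurs in both $p_i$ and $p_{i+1}$.
\end{prop}

\begin{proof}
Let $\alpha_i$ be the set of edges of $p_i$, and $g_i:=[p_1\cdots p_{i-1}]$.
The family $(g_i,\alpha_i)_{i\in\Z_n}$ satisfies the connectivity condition,
so by Lemma~\ref{chainlem} separation fails for some $i$. This means that
\[
[p_i]=g_i^{-1}g_{i+1}\in
\K[\alpha_{i-1}\cap\alpha_i]\,\K[\alpha_i\cap\alpha_{i+1}].
\]
Apply Corollary~\ref{splitcor}.
\end{proof}

\section{From groups to groupoids}
\label{unfoldsec}

It remains to translate Proposition~\ref{walkprop} into the settings
of~\cite{Otto}. One translation serves for both groups and groupoids.

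\subsection{Patterns and their groupoids}

\begin{defn}[pattern, $\J$-groupoid]
\label{groupoiddef}
\mbox{}\\
A \emph{pattern} $\J=(S,E)$ is a finite directed multi-graph with an
involution $e\mapsto e^{-1}$ on its edges that exchanges source and target. It
is a \emph{constraint pattern} if $e\neq e^{-1}$ for all $e$. A
\emph{$\J$-groupoid} is a groupoid $\G$ with object set $S$, generated by
pairwise distinct non-identity elements $g_e$, $e\in E$, where $g_e$ has the
source and target of $e$ and $g_{e^{-1}}=g_e^{-1}$.
\end{defn}

For constraint patterns these are the groupoids of~\cite{Otto}: there the
$g_e$ cannot be identities in any case, as $g_e\neq g_{e^{-1}}$. An $E$-group
is the same thing as a $\J$-groupoid for the pattern with one vertex in which
$e=e^{-1}$ for all $e\in E$.

Every walk $w$ in $\J$ has a value $[w]_\G$. We write $\Ghat\succeq\G$, and
call $\Ghat$ an \emph{unfolding} of $\G$, if $[w]_{\Ghat}\mapsto[w]_\G$ is
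well defined. An automorphism $\rho$ of $\J$ is a \emph{symmetry} of $\G$ if
$[w]_\G\mapsto[\rho w]_\G$ is a well-defined automorphism of the groupoid. For
$\alpha=\alpha^{-1}\subseteq E$, the coset $g\G[\alpha]$ consists of the
elements $g[w]_\G$, where $w$ is an $\alpha$-walk from the target of $g$.
Coset cycles and $N$-acyclicity are defined as in Definition~\ref{cycledef},
with sets $\alpha_i=\alpha_i^{-1}$.

\subsection{Unfolding along the Cayley graph}

Let $\G$ be a finite $\J$-groupoid and $N\geq2$. Let $\X$ be its undirected
Cayley graph, with the elements of $\G$ as vertices and the sets $\{x,xg_e\}$
as edges. Let $D$ be the edge set of $\X$, and $\K$ the group of
Definition~\ref{Kdef} for this $D$ and~$N$.

A step from $x$ to a neighbour $y$ determines the unique $e$ with $y=xg_e$,
and the reverse step determines $e^{-1}$. If $w$ is a walk in $\J$ from $s$
and $x\in\G$ has target $s$, then $w$ lifts to a walk $w^x$ in $\X$ from $x$
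to $x[w]_\G$. Every walk in $\X$ from $x$ is such a lift.

\begin{defn}[the unfolding $\Ghat$]
\label{unfolddef}
\mbox{}\\
For walks $w,w'$ in $\J$ with the same source $s$, put $w\equiv w'$ if
\begin{equation}
\label{equiv}
[w^x]_\K=[(w')^x]_\K
\end{equation}
for all $x\in\G$ with target $s$. Let $\Ghat$ be the set of
$\equiv$-classes of walks.
\end{defn}

\begin{lem}
\label{unfoldlem}
If \eqref{equiv} holds for one $x$ with target $s$, then $w\equiv w'$. Under
concatenation, $\Ghat$ is a finite $\J$-groupoid with $\Ghat\succeq\G$. Every
symmetry of $\G$ is a symmetry of $\Ghat$.
\end{lem}

\begin{proof}
Let $x$ and $y$ have target $s$. Left multiplication by $yx^{-1}$ maps the
connected component of $x$ in $\X$ isomorphically onto that of $y$, and takes
$w^x$ to $w^y$ for every $w$. Its effect on edges extends to a permutation of
$D$, and so to an automorphism of $\K$ by Observation~\ref{basicobs}(ii). This
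proves the first claim.

If $w\equiv w'$, then $w^x$ and $(w')^x$ have the same end by
Observation~\ref{endobs}, so $[w]_\G=[w']_\G$. Since the lift of $w_1w_2$ at
$x$ is the lift of $w_1$ at $x$ followed by the lift of $w_2$ at $x[w_1]_\G$,
it follows that $\equiv$ respects concatenation. The letters of $\K$ are
involutions, so $ww^{-1}$ is equivalent to an empty walk. Thus $\Ghat$ is a
groupoid that maps onto $\G$, and it is finite because $\G$ and $\K$ are. Its
generators are distinct non-identity elements because their images in $\G$
are.

A symmetry $\rho$ of $\G$ induces an automorphism of $\X$ that takes $w^x$ to
$(\rho w)^{\rho x}$. This permutes $D$, so Observation~\ref{basicobs}(ii)
shows that $w\equiv w'$ if, and only if, $\rho w\equiv\rho w'$.
\end{proof}

\begin{lem}
\label{transferlem}
Let $w_1\cdots w_n$ be a walk in $\J$ from $s$ whose value in $\Ghat$ is
$1_s$. Suppose that $2\leq n\leq N$ and that each $w_j$ is an
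$\alpha_j$-walk, where $\alpha_j=\alpha_j^{-1}$. Put
$x_j:=[w_1\cdots w_{j-1}]_\G$, with $x_1=1_s$. Then for some $i\in\Z_n$ there
is a walk $uv$ in $\J$ such that
\begin{enumerate}
\item $[uv]_{\Ghat}=[w_i]_{\Ghat}$;
\item $u$ is an $(\alpha_{i-1}\cap\alpha_i)$-walk and $v$ is an
$(\alpha_i\cap\alpha_{i+1})$-walk;
\item every edge of $(uv)^{x_i}$ is an edge of $w_i^{x_i}$.
\end{enumerate}
\end{lem}

\begin{proof}
The lifts $p_j:=w_j^{x_j}$ concatenate to a walk in $\X$ of value $1$ in
$\K$. Proposition~\ref{walkprop} gives an index $i$ and a two-part walk from
$x_i$, which we write as the lift of a walk $uv$ in $\J$. Then (iii) is
immediate, and (i) follows from the first claim of Lemma~\ref{unfoldlem}. For
(ii), note that a step along an edge of $p_j$, in either direction, belongs to
a generator in $\alpha_j=\alpha_j^{-1}$.
\end{proof}

\section{Construction of N-acyclic groupoids}

\begin{prop}
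\label{acycprop}
For every finite $\J$-groupoid $\G$, the unfolding $\Ghat$ is $N$-acyclic.
\end{prop}

\begin{proof}
Suppose $(g_j,\alpha_j)_{j\in\Z_n}$ is a coset cycle in $\Ghat$ with
$n\leq N$. Choose $\alpha_j$-walks $w_j$ with $g_{j+1}=g_j[w_j]_{\Ghat}$. The
value of $w_1\cdots w_n$ is an identity, so Lemma~\ref{transferlem} supplies
$i$, $u$ and $v$. The element
\[
g_i[u]_{\Ghat}=g_{i+1}[v^{-1}]_{\Ghat}
\]
violates separation at $i$.
\end{proof}

A \emph{complete $\J$-graph} $\HH$ consists of disjoint non-empty sets $V_s$
for $s\in S$ and bijections $\pi_e\colon V_s\to V_t$ for the edges $e$ from
$s$ to $t$, with $\pi_{e^{-1}}=\pi_e^{-1}$. Composition along a walk $w$ gives
a bijection $\pi_w$. A $\J$-groupoid is \emph{compatible} with $\HH$ if
$\pi_w$ is an identity whenever $[w]$ is. An automorphism $\rho$ of $\J$ is a
\emph{symmetry} of $\HH$ if there are bijections $V_s\to V_{\rho s}$ that
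carry each $\pi_e$ to $\pi_{\rho e}$.

\begin{theo}
\label{groupoidthm}
Let $\J$ be a constraint pattern, $\HH$ a finite complete $\J$-graph and
$N\geq 2$. There is a finite $N$-acyclic $\J$-groupoid that is compatible with
$\HH$ and has every symmetry of $\HH$ as a symmetry.
\end{theo}

\begin{proof}
For a walk $w$ in $\J$ and $e\in E$, let $c_e(w)\in\Z/3\Z$ be the number of
occurrences of $e$ in $w$ minus that of $e^{-1}$. Identify walks with the same
source and target if they have the same $\pi_w$ and the same $c_e(w)$ for all
$e$. The quotient $\G$ is a finite groupoid. The counts $c_e$ distinguish its
generators from each other and from the identities, so it is a $\J$-groupoid.
By construction it is compatible with $\HH$ and has all symmetries of $\HH$.
By Lemma~\ref{unfoldlem} the unfolding $\Ghat$ inherits both properties, and
by Proposition~\ref{acycprop} it is $N$-acyclic.
\end{proof}

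\section{Construction of N-acyclic groups over constraint graphs}

A \emph{constraint graph} $\I$ over $E$ is an undirected graph with edges
labelled by $E$, loops allowed, in which each vertex $s$ has at most one
$e$-neighbour for each $e\in E$. Let $s\cdot e$ be this neighbour if it
exists, and $s\cdot e:=s$ otherwise. An $E$-group $\G$ is \emph{compatible}
with $\I$ if this defines an action of $\G$ on the vertices of $\I$.

\begin{defn}[$N$-acyclicity over $\I$]
\mbox{}\\
Let $\G$ be compatible with $\I$. For $\alpha\subseteq E$, a vertex $s$ of
$\I$ and $g\in\G$, put
\[
C(\alpha,s;g):=\{\,g[w]_\G : w\in\alpha^*
\text{ labels a walk from $s$ in $\I$}\,\}.
\]
An \emph{$\I$-coset cycle} of length $n\geq2$ is a family
$(g_i,\alpha_i,s_i)_{i\in\Z_n}$ such that, for all $i$,
\begin{enumerate}
\item (connectivity) $g_{i+1}=g_i[w_i]_\G$ for some $w_i\in\alpha_i^*$ that
labels a walk from $s_i$ to $s_{i+1}$ in $\I$;
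\item (separation)
$C(\alpha_{i-1}\cap\alpha_i,s_i;g_i)\,\cap\,
C(\alpha_i\cap\alpha_{i+1},s_{i+1};g_{i+1})=\emptyset$.
\end{enumerate}
We call $\G$ \emph{$N$-acyclic over $\I$} if it has no such cycle of length at
most~$N$.
\end{defn}

The same unfolding works for all constraint graphs at once.

\begin{theo}
\label{groupthm}
Let $\G$ be a finite $E$-group and $N\geq 2$. There is a finite $E$-group
$\Ghat\succeq\G$ that has all symmetries of $\G$, is $N$-acyclic, and is
$N$-acyclic over every constraint graph with which $\G$ is compatible.
\end{theo}

\begin{proof}
Take $\Ghat$ from Definition~\ref{unfolddef}. By Lemma~\ref{unfoldlem} and
Proposition~\ref{acycprop}, only the last claim remains. Let $\G$, and hence
$\Ghat$, be compatible with $\I$. Suppose that
$(g_j,\alpha_j,s_j)_{j\in\Z_n}$ is an $\I$-coset cycle in $\Ghat$ with
$n\leq N$, and let the words $w_j$ witness connectivity. Then
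$[w_1\cdots w_n]_{\Ghat}=1$. Take $x_j$, $i$, $u$ and $v$ as in
Lemma~\ref{transferlem}, and note that $s_1\cdot x_j=s_j$ for all $j$.

Call an edge $\{x,xe\}$ of the Cayley graph $\X$ of $\G$ \emph{legal} if
$s_1\cdot x$ has an $e$-neighbour in $\I$. This condition is symmetric in $x$
and $xe$. A word $w$ labels a walk from $s_1\cdot x$ in $\I$ if, and only if,
all edges of $w^x$ are legal. So the edges of $w_i^{x_i}$ are legal, and by
Lemma~\ref{transferlem}(iii) so are those of $(uv)^{x_i}$, a walk from $x_i$
to $x_{i+1}$. Hence $u$ labels a walk from $s_i$ in $\I$, and $v^{-1}$ labels
one from $s_{i+1}$. By parts (i) and (ii) of that lemma,
$g_i[u]_{\Ghat}=g_{i+1}[v^{-1}]_{\Ghat}$ violates separation at~$i$.
\end{proof}

\section{Conclusion and applications}

Theorems~\ref{groupoidthm} and~\ref{groupthm} supply exactly the groups and
groupoids used for the graph and hypergraph coverings in
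\cite[Section~11]{Otto}, so those applications carry over unchanged. We have
simplified the argument but make no claim of small size: the bound on $|\K|$
that Definition~\ref{Kdef} provides is a tower of exponentials whose height
grows with $|D|$.

The parity argument also gives the main technical result of~\cite{ABO1}. For
this one can take $N=2$ and omit Section~\ref{cyclesec} altogether.

\begin{cor}
Every $k\in\K$ has a \emph{content}, that is, a least set
$\alpha\subseteq D$ with $k\in\K[\alpha]$. In any finite graph with edge set
$D$, every walk $p$ has the same start, end and value as some walk that uses
only edges from the content of $[p]$.
\end{cor}

\begin{proof}
The first claim follows from~\eqref{meet}. The second is
Corollary~\ref{splitcor} with $\beta=\emptyset$.
\end{proof}

Together with Observation~\ref{basicobs}(ii), this is the property from which
Auinger, Bitterlich and Otto deduce that every finite inverse monoid has a
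finite $F$-inverse cover \cite[Section~2]{ABO1}.

\end{document}
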